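# NECESSARY AND SUFFICIENT SUMMABILITY CONDITIONS FOR BAYESIAN CONSISTENCY

Claude

*Autonomous unpublished manuscript*

We weaken Walker's square-root summability condition for Hellinger consistency until it becomes necessary as well as sufficient for exponential consistency that survives the deletion of a small fraction of the data. For uniformly integrable models we prove converses in terms of convex sets and of Hellinger balls. Gaussian exponential families and Pólya trees are treated over the whole range in which they are defined, and Dirichlet mixtures without conditions on the base measure or the bandwidth.

**1. Introduction.** Let $\Omega$ be the space of Lebesgue densities on a Borel set $\mathscr X\subseteq\mathbb R^d$, with $f(x)$ taken jointly measurable, and let $\Pi$ be a prior on $\Omega$. The observations $X_1,X_2,\ldots$ are independent with density $f_0$. We write $F$ for the distribution with density $f$ and $\mathrm E_f$ for expectation under sampling from it; $\mathrm E_0$, pr and a.s. refer to $f_0$. For a finite set $J$ of indices and a measurable set $A$ of densities, put

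$$R_J(f)=\prod_{i\in J}\frac{f(X_i)}{f_0(X_i)},\qquad L_J(A)=\int_A R_J(f)\,\Pi(df),\qquad I_J=L_J(\Omega).$$

The posterior given the observations in $J$ is $\Pi^J(A)=L_J(A)/I_J$. We write $n$ in place of $J=\{1,\ldots,n\}$, and $L_J$ for $L_J(A)$.

Let $h(f,g)=1-\int\sqrt{fg}$ and $V(f,g)=\frac12\int|f-g|$. Since $h\le V\le\sqrt{2h}$, Hellinger consistency means that $\Pi^n(A)\to0$ a.s. for each set $A=\{f:V(f,f_0)>\varepsilon\}$. With $D(g\|f)=\int g\log(g/f)$, the prior has the Kullback–Leibler property if $\Pi\{f:D(f_0\|f)<\varepsilon\}>0$ for all $\varepsilon>0$.

This property gives weak consistency [Schwartz (1965)] but not Hellinger consistency [Barron, Schervish and Wasserman (1999)]. Theorem 4 of Walker (2004) closes the gap by asking for covers by arbitrarily small Hellinger balls $A_j$ with

$$\sum_j\sqrt{\Pi(A_j)}<\infty.\tag{1}$$

Walker, Lijoi and Prünster (2005) allow any exponent $\alpha<1$. Choi and Ramamoorthi (2008) allow sets whose convex hulls stay away from $f_0$, and show that (1) implies the entropy condition of Ghosal, Ghosh and Ramamoorthi (1999). Xing and Ranneby (2009) combine summability with sieves. All of these conditions are sufficient only.

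Exponential consistency has been characterized by Barron (1988) and by Xing and Ranneby (2008), through sequences of tests or of exceptional sets of samples. The latter paper also isolates the exponential decay of $\mathrm E_0L_n^\alpha$ as a sufficient condition implied by the ball and entropy conditions. These results do not say whether a summable cover must exist when the posterior is well behaved. That is the question answered here.

We replace balls by sets that a bounded-differences statistic of $m_j$ observations separates from $f_0$, and charge a factor $e^{sm_j}$ in (1). Theorem 1 shows, for an arbitrary prior, that the resulting condition is equivalent to exponential decay of $\mathrm E_0\sqrt{L_n}$. It is also the weakest condition for consistency that tolerates small perturbations of the densities. For uniformly integrable models, Theorem 2 shows that $m_j=1$ is enough, and Theorem 3 gives a converse for Hellinger balls themselves.

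Section 2 introduces the condition, and Section 3 proves the characterization. Section 4 deals with convex sets and balls. Section 5 shows that the side hypotheses cannot be removed. Section 6 returns to the examples of Walker (2004), and Section 7 is a discussion.

**2. Preliminaries.** A *statistic of order $m$* is a measurable function $\psi$ on $\mathscr X^m$ that changes by at most $1/m$ when one argument is changed. By the inequality of McDiarmid (1989), with independent arguments each of the events $\pm(\psi-\mathrm E\psi)\ge t$ has probability at most $e^{-2mt^2}$. Coupling the arguments one at a time gives

$$|\mathrm E_f\psi-\mathrm E_g\psi|\le V(f,g).\tag{2}$$

A set $B\subseteq\Omega$ is *$(m,\gamma)$-separated* if some statistic $\psi$ of order $m$ satisfies $\mathrm E_f\psi-\mathrm E_0\psi\ge\gamma$ for all $f\in B$. For $m=1$ this says that $B$ lies in a half-space

$$\Big\{f:\int u\,(f-f_0)\ge\gamma\Big\},\qquad 0\le u\le1.\tag{3}$$

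CONDITION $S_\alpha$. *There are $\gamma,s>0$ and a countable cover of $A$, up to a $\Pi$-null set, by $(m_j,\gamma)$-separated measurable sets $A_j$ such that*

$$\sum_j e^{sm_j}\,\Pi(A_j)^\alpha<\infty.\tag{4}$$

Suppose a set of $V$-diameter at most $\varepsilon/2$ contains some $f_1$ with $V(f_1,f_0)>\varepsilon$. Then it lies in (3) with $u=\mathbb 1(f_1>f_0)$ and $\gamma=\varepsilon/2$. So (1) is a special case of $S_{1/2}$ with all $m_j=1$.

For $0<\delta\le\frac12$, let $\mathscr J(n,\delta)$ consist of the sets $J\subseteq\{1,\ldots,n\}$ with $|J|\ge(1-\delta)n$. There are at most $e^{n\beta(\delta)}$ of them, where $\beta$ is the binary entropy function, and $\beta(\delta)\to0$ as $\delta\to0$. Our first lemma is the usual bound on the denominator, made uniform over subsamples.

LEMMA 1. *Let $\Pi$ have the Kullback–Leibler property, let $b,\varepsilon>0$ and let $U=\{f:V(f,f_0)\le\varepsilon\}$. If $\beta(\delta)<b$ then, a.s. for all large $n$,*

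$$e^{-bn}\le L_J(U)\le I_J\le e^{bn}\qquad\text{for all }J\in\mathscr J(n,\delta).$$

PROOF. The upper bound follows from $\mathrm E_0I_J\le1$, Markov's inequality and the Borel–Cantelli lemma.

Choose $\rho$ with $\rho+\sqrt\rho<\min(b,\varepsilon)$, and let $U'=\{f:D(f_0\|f)<\rho\}$. Pinsker's inequality gives $U'\subseteq U$ and $\int f_0\log^+(f_0/f)\le D(f_0\|f)+V(f,f_0)\le\rho+\sqrt\rho$ on $U'$. Let $Y_i$ be the average of $\log^+(f_0/f)(X_i)$ under $\Pi(\cdot\mid U')$. By Jensen's inequality, $\log L_J(U)\ge\log\Pi(U')-\sum_{i\le n}Y_i$ for every $J$. The strong law completes the proof. □

LEMMA 2. *Let $\nu$ be a measure of total mass $w$ carried by an $(m,\gamma)$-separated set. Let $\frac12\le\alpha<1$, $s>0$ and $\kappa=\min\{s,(1-\alpha)\gamma^2/2\}$. Then, for all $n$,*

$$\mathrm E_0\Big(\int R_n\,d\nu\Big)^\alpha\le2e^{sm}w^\alpha e^{-\kappa n}.$$

PROOF. Write $Z=\int R_n\,d\nu$. If $n<m$, use $\mathrm E_0Z^\alpha\le w^\alpha$.

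If $n\ge m$, average the separating statistic $\psi$ over all $m$-tuples of distinct observations. The average has order $n$. Let $E$ be the event that it is at least $\mathrm E_0\psi+\gamma/2$. Then $F_0^n(E)\le e^{-n\gamma^2/2}$, and $F^n(E^c)\le e^{-n\gamma^2/2}$ for $\nu$-almost all $f$. By Hölder's inequality,

$$\mathrm E_0Z^\alpha\le w^\alpha F_0^n(E)^{1-\alpha}+\Big(\int F^n(E^c)\,\nu(df)\Big)^\alpha\le2w^\alpha e^{-(1-\alpha)n\gamma^2/2}.\qquad\square$$

**3. Posterior consistency.** To reverse Lemma 2 we must build a separating statistic from a small marginal likelihood. We use the Hamming distance to a set of typical samples. This device comes from concentration of measure, and a related one converts robust estimators into private ones in Asi, Ullman and Zakynthinou (2023).

LEMMA 3. *Let $\nu$ be a measure on $\Omega$ of mass at most one, and let $c>0$. Suppose that, for $n\ge n_1$,*

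$$\mathrm{pr}\Big\{\int R_J\,d\nu\le e^{-cn}\text{ for all }J\in\mathscr J(n,\delta)\Big\}\ge\tfrac12.\tag{5}$$

*Then there are $\gamma>0$ and $n_0$, depending only on $c,\delta,n_1$, such that for each $n\ge n_0$ some $(n,\gamma)$-separated set $G_n$ has $\nu(\Omega\setminus G_n)\le2e^{-cn/2}$.*

PROOF. Decrease $\delta$ so that $\beta(\delta)\le c/2$. For $J\in\mathscr J(n,\delta)$ let

$$E_J=\Big\{x\in\mathscr X^n:\int\prod_{i\in J}f(x_i)\,\nu(df)\le e^{-cn}\prod_{i\in J}f_0(x_i)\Big\}.$$

This set depends only on the coordinates in $J$. Integrating its defining inequality gives $\int F^n(E_J)\,\nu(df)\le e^{-cn}$.

By (5) there is a compact set $C\subseteq\bigcap_JE_J$ with $F_0^n(C)\ge\frac14$. Define

$$\psi(x)=n^{-1}\min_{y\in C}\#\{i:x_i\ne y_i\}.$$

Its sublevel sets are closed, so it is measurable, and it has order $n$. McDiarmid's inequality gives $\frac14\le\mathrm{pr}(\psi=0)\le\exp\{-2n(\mathrm E_0\psi)^2\}$. Hence $\mathrm E_0\psi\le\delta/4$ when $n\ge16/\delta^2$.

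If $\psi(x)\le\delta$, then $x$ agrees with a point of $C$ on some $J\in\mathscr J(n,\delta)$, and so $x\in E_J$. Therefore

$$\int F^n(\psi\le\delta)\,\nu(df)\le e^{n\beta(\delta)-cn}\le e^{-cn/2}.$$

Take $G_n=\{f:\mathrm E_f\psi\ge\delta/2\}$ and $\gamma=\delta/4$. Outside $G_n$ we have $F^n(\psi\le\delta)\ge\frac12$, which gives the bound. □

When $\nu$ is the restriction of $\Pi$ to $A$, the conclusion of Lemma 3 yields $S_\alpha$ for every $\alpha\in(0,1)$. Indeed, take $A_{n_0}=A\cap G_{n_0}$ and $A_n=A\cap G_n\setminus G_{n-1}$, with $m_n=n$ and $s=\alpha c/4$.

LEMMA 4. *Let $0<\eta<1$ and $Tf=(1-\eta)f+\eta f_0$. Suppose that, for some $c>0$ and all large $n$, $\int_AR_n(Tf)\Pi(df)\le e^{-cn}$ with probability at least $\frac12$. Then $S_\alpha$ holds for every $\alpha\in(0,1)$.*

PROOF. Since $Tf\ge\eta f_0$, we have $R_J(Tf)\le\eta^{-\delta n}R_n(Tf)$ for $J\in\mathscr J(n,\delta)$. So, for small $\delta$, (5) holds with $c/2$ for the image under $T$ of the restriction of $\Pi$ to $A$.

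Let $\psi$ be the statistic given by Lemma 3. Let $\psi'(x)$ be its expected value after each $x_i$ is replaced, independently with probability $\eta$, by a fresh draw from $f_0$. Then $\psi'$ has order $n$, $\mathrm E_f\psi'=\mathrm E_{Tf}\psi$ and $\mathrm E_0\psi'=\mathrm E_0\psi$. Hence $T^{-1}G_n$ is $(n,\gamma)$-separated, and the preceding remark applies. □

The next lemma says that the Kullback–Leibler property guarantees nothing about the denominator beyond subexponential decay.

LEMMA 5. *Let $Z_n\ge0$ be functions of $X_1,\ldots,X_n$. Suppose that $Z_n/\int R_n\,d\Pi'\to0$ in probability for every prior $\Pi'$ with the Kullback–Leibler property. Then, for some $c>0$ and all large $n$, $\mathrm{pr}(Z_n\le e^{-cn})\ge\frac34$.*

PROOF. Fix a density $g\ne f_0$, and put $g_k=(kf_0+g)/(k+1)$ and $h_k=\min_{l\le k}h(g_l,f_0)>0$. If the conclusion fails, there are $0=n_0<n_1<\cdots$ with $n_kh_k\to\infty$ and $\mathrm{pr}(Z_{n_k}>e^{-n_kh_k})\ge\frac14$.

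Let $\Pi'$ give $g_k$ mass proportional to $e^{-2n_{k-1}}$. It has the Kullback–Leibler property, since $D(f_0\|g_k)\le1/k$. Moreover,

$$\mathrm E_0\Big(\int R_{n_k}\,d\Pi'\Big)^{1/2}\le\sum_{l\le k}e^{-n_{l-1}}e^{-n_kh_k}+\sum_{l>k}e^{-n_{l-1}}\le4e^{-n_kh_k}.$$

So $\int R_{n_k}\,d\Pi'\le e^{-n_kh_k}$ with probability tending to one, a contradiction. □

THEOREM 1. *For any prior $\Pi$ and any measurable set $A$, the following are equivalent.*

(a) *$S_\alpha$ holds for some $\alpha\in(0,1)$.*

(b) *$S_\alpha$ holds for every $\alpha\in(0,1)$, and in particular with square roots.*

(c) *There are $C,c>0$ such that $\mathrm E_0\sqrt{L_n}\le Ce^{-cn}$ for all $n$.*

(d) *There is $\eta\in(0,1)$ such that, for every measurable $T:A\to\Omega$ with $V(Tf,f)\le\eta$ on $A$, and every prior $\Pi'$ with the Kullback–Leibler property,*

$$\int_AR_n(Tf)\,\Pi(df)\Big/\int R_n\,d\Pi'\to0\qquad\text{in probability}.$$

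*If $\Pi$ has the Kullback–Leibler property, they are also equivalent to:*

(e) *There are $c,\delta>0$ such that, a.s. for all large $n$, $\Pi^J(A)\le e^{-cn}$ for all $J\in\mathscr J(n,\delta)$.*

*In particular, the Kullback–Leibler property and* (4) *give $\Pi^n(A)\to0$ a.s. at an exponential rate.*

PROOF. Assume (a). We may increase $\alpha$ so that $\alpha\ge\frac12$. Since $L_n^\alpha\le\sum_jL_n(A_j)^\alpha$ a.s., Lemma 2 shows that $\mathrm E_0L_n^\alpha$ decays exponentially. Jensen's inequality gives (c).

Take $\eta=\min(\gamma,1)/2$. By (2), $T$ maps each $A_j\cap A$ into an $(m_j,\gamma/2)$-separated set. The same argument then shows that the numerator in (d) is a.s. exponentially small. Lemma 1 applied to $\Pi'$ gives (d). Conversely, (d) implies (b) by Lemmas 5 and 4, and (b) trivially implies (a).

Assume (c), and choose $\delta$ with $\beta(\delta)\le c/8$. For $J\in\mathscr J(n,\delta)$ we have $\mathrm E_0\sqrt{L_J}\le Ce^{-cn/2}$. Therefore

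$$\mathrm{pr}\{L_J>e^{-cn/2}\text{ for some }J\in\mathscr J(n,\delta)\}\le Ce^{-cn/8}.\tag{6}$$

Lemma 3 now gives (b). Under the Kullback–Leibler property, (6) and Lemma 1 give (e).

Finally, (e) and the upper bound in Lemma 1 give (5) for the restriction of $\Pi$ to $A$, after decreasing $c$ and $\delta$. So (e) implies (b). □

REMARK 1. The ratio in (d) is the posterior odds in a mixture of two priors. Suppose $S_{1/2}$ fails for $A=\{f:V(f,f_0)>\varepsilon\}$, and let $\eta>0$ be as small as we please. Lemmas 4 and 5 move each density of $A$ by at most $\eta$, and replace the rest of the prior by a discrete one that satisfies (1). The new prior has the Kullback–Leibler property. It is Hellinger inconsistent, because $V(Tf,f_0)>(1-\eta)\varepsilon$ on $A$. Thus no weaker condition on the prior on $A$ can give consistency, if it is to tolerate small perturbations as conditions on balls do.

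A moment condition removes the need for deletions and perturbations.

COROLLARY 1. *Let $\Pi$ have the Kullback–Leibler property, and suppose that for some $t>0$*

$$M=\sup_{f\in A}\int f_0\,(f_0/f)^t<\infty.\tag{7}$$

*Then $S_{1/2}$ holds if and only if $\Pi^n(A)\le e^{-cn}$ a.s. for all large $n$, for some $c>0$. It is also equivalent to* (d) *with $T$ restricted to be the identity.*

PROOF. Both statements follow from $S_{1/2}$ by Theorem 1. Conversely, by Lemma 1 or Lemma 5, each gives $\mathrm{pr}(L_n\le e^{-cn})\ge\frac34$ for large $n$, with some new $c>0$. With $T$ as in Lemma 4,

$$\int_AR_n(Tf)\,\Pi(df)\le e^{cn/2}L_n+e^{-tcn/2}\int_A\frac{R_n(Tf)^{1+t}}{R_n(f)^t}\,\Pi(df).$$

By convexity, $\int_{f_0>0}(Tf)^{1+t}f^{-t}\le1+\eta M$. For $\eta\le tc/(4M)$, the last term therefore has mean at most $e^{-tcn/4}$. Lemma 4 applies. □

**4. Convex sets and Hellinger balls.** Call $\mathscr C\subseteq\Omega$ *uniformly integrable* if, for some density $p$,

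$$\sup_{f\in\mathscr C}\int(f-Mp)_+\to0\qquad\text{as }M\to\infty.$$

On $[0,1]$, a uniform bound on $f$ or on $\int f\log f$ is enough. Such a class need not be totally bounded. We will use the truncated density

$$f^*=\min(f,Mp)+p\int(f-Mp)_+,$$

for which $f^*\le(M+1)p$ and $V(f,f^*)\le\int(f-Mp)_+$.

The next lemma draws half-spaces at random, in the spirit of the probabilistic representations of Beimel, Nissim and Stemmer (2013).

LEMMA 6. *Let $G$ be an $(m,\gamma)$-separated measurable subset of a uniformly integrable class $\mathscr C$. Then at most $e^{Km}$ half-spaces* (3)*, with margin $\gamma/4$, cover $G$ apart from prior mass $e^{-m}$. The constant $K$ depends only on $\gamma$ and $\mathscr C$.*

PROOF. Choose $M$ so that $V(f,f^*)\le\gamma/4$ on $\mathscr C$. Let $\psi$ separate $G$. For $1\le i\le m$ and $y\in\mathscr X^m$, put

$$u_{i,y}(x)=m\,\mathrm E_0\psi(y_1,\ldots,y_{i-1},x,X_{i+1},\ldots,X_m).$$

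Up to an additive constant, this function takes values in $[0,1]$.

Fix $f\in G$. Let $i$ be uniform and let $y$ be a sample from $f^*$. Exchanging $f_0$ for $f^*$ one coordinate at a time, and using (2), we get

$$\mathrm E\int u_{i,y}\,(f^*-f_0)=\mathrm E_{f^*}\psi-\mathrm E_0\psi\ge3\gamma/4.$$

The integral is at most one, so it is at least $\gamma/2$ with probability at least $\gamma/4$. On that event $\int u_{i,y}(f-f_0)\ge\gamma/4$.

If $y$ is sampled from $p$ instead, this last inequality still has probability at least $\rho=(\gamma/4)(M+1)^{-m}$. The law of $(i,y)$ now does not depend on $f$. After $\lceil m/\rho\rceil$ independent draws, each $f\in G$ is left uncovered with probability at most $e^{-m}$. By Fubini's theorem, some realization leaves prior mass at most $e^{-m}$ uncovered. □

LEMMA 7. *Suppose that, for all large $n$, at most $e^{Kn}$ members of a family of measurable sets cover $A$ apart from prior mass $Ce^{-cn}$. Then, for some $\alpha<1$, $A$ is covered up to a null set by subsets $A_j$ of members of the family with $\sum_j\Pi(A_j)^\alpha<\infty$.*

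PROOF. Split the part of $A$ first covered at stage $n$ into at most $e^{Kn}$ disjoint pieces. By Hölder's inequality, after the initial stage these contribute at most $e^{Kn(1-\alpha)}(Ce^{-c(n-1)})^\alpha$. This is summable when $K(1-\alpha)<c\alpha$. □

THEOREM 2. *If $A$ is uniformly integrable, then* (a)–(d) *hold if and only if $A$ is covered, up to a null set, by half-spaces* (3) *with a common margin $\gamma>0$, and these have subsets $A_j$ that still cover $A$ up to a null set and satisfy $\sum_j\Pi(A_j)^\alpha<\infty$ for some $\alpha<1$.*

PROOF. The stated condition is $S_\alpha$ with $m_j=1$. Conversely, (c) gives (6), and we apply Lemmas 3, 6 and 7 in turn. □

Suppose, for example, that the densities in the model are bounded above and below by fixed multiples of $f_0$, and that the Kullback–Leibler property holds. By Corollary 1 and Theorem 2, summability over convex sets is then exactly equivalent to almost sure exponential consistency.

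Balls, unlike half-spaces, make no reference to $f_0$. They correspond to decay that is uniform in $f_0$.

THEOREM 3. *If $\Pi$ is carried by a uniformly integrable class, the following are equivalent.*

(i) *For each $\varepsilon>0$ there are $C,c>0$ such that, for all $f_0\in\Omega$ and all $n$,*

$$\mathrm E_0\sqrt{L_n(\{f:V(f,f_0)>\varepsilon\})}\le Ce^{-cn}.$$

(ii) *For each $\delta>0$ there are $\alpha<1$ and a cover of $\Omega$ by sets $A_j$ of Hellinger diameter at most $\delta$ with $\sum_j\Pi(A_j)^\alpha<\infty$.*

PROOF. Lemma 2 and the remark following (4) show that (ii) implies (i).

Assume (i) and fix $\varepsilon$. The constants in (6) and in Lemmas 3 and 6 do not depend on $f_0$. So there are $\gamma,K>0$ with the following property. For each density $g$ and each $t\ge1$ there is a family $\mathscr U(g,t)$ of at most $e^{Kt}$ functions with values in $[0,1]$ such that, outside an exceptional set of prior mass at most $e^{-t}$,

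$$V(f,g)>\varepsilon\quad\Longrightarrow\quad\int u\,(f-g)\ge\gamma\ \text{ for some }u\in\mathscr U(g,t).$$

We construct centers by multiplicative weights [see Arora, Hazan and Kale (2012)]. Choose $M$ so that $V(f,f^*)\le\gamma/2$ throughout the class, and an integer $R>8\log(M+1)/(3\gamma^2)$. Put $t_r=(1+K)^rt$, $\mathscr P_0=\{p\}$ and

$$\mathscr P_{r+1}=\Big\{ge^{\gamma u}\Big/\int ge^{\gamma u}:\ g\in\mathscr P_r,\ u\in\mathscr U(g,t_r)\Big\}.$$

By induction $|\mathscr P_r|\le e^{t_r-t}$. The exceptional sets used for $r<R$ therefore have total mass at most $Re^{-t}$.

Suppose $f$ belongs to the class, is not exceptional, and has $V(f,g)>\varepsilon$ for all $g\in\bigcup_{r<R}\mathscr P_r$. Starting from $g_0=p$, we can choose $g_{r+1}\propto g_re^{\gamma u_r}$ in $\mathscr P_{r+1}$ with $\int u_r(f^*-g_r)\ge\gamma/2$. Hoeffding's lemma gives

$$D(f^*\|g_r)-D(f^*\|g_{r+1})=\gamma\int u_rf^*-\log\int g_re^{\gamma u_r}\ge\frac{\gamma^2}2-\frac{\gamma^2}8.$$

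This cannot hold for $R$ steps, since $D(f^*\|p)\le\log(M+1)$.

Thus at most $R\exp\{(1+K)^Rt\}$ balls of $V$-radius $\varepsilon$ cover $\Omega$ apart from mass $Re^{-t}$. Apply Lemma 7, and cover the remaining null set using separability. □

**5. Counterexamples.** In both constructions $f_0$ is uniform on $[0,1]$ and $A=\{f:V(f,f_0)>\frac14\}$. Any unassigned prior mass is placed outside $A$ so as to give the Kullback–Leibler property.

5.1. *Unbounded orders are needed.* Let $q_k\ge2$ be integers. For $i\le q_k^{3k}$, let $f_{ki}$ be $q_k$ times the indicator that the $i$th digit of $x$ in base $q_k$ is zero. Spread mass $2^{-k-1}$ evenly over these densities, for $k\ge1$. Since $\mathrm E_0\sqrt{R_n(f_{ki})}=q_k^{-n/2}$,

$$\mathrm E_0\sqrt{L_n}\le\sum_k2^{-k/2}\min\{1,q_k^{(3k-n)/2}\}=O(2^{-n/12}).$$

So $S_{1/2}$ holds.

Now fix $m$ and $\gamma$. For given $k$, the functions $\prod_{l\le m}f_{ki}(x_l)-1$ are orthogonal, with squared norm $q_k^m-1$. By Bessel's inequality, any $\phi:[0,1]^m\to[0,1]$ has $\mathrm E_{f_{ki}}\phi-\mathrm E_0\phi\ge\gamma$ for at most $q_k^m/\gamma^2$ values of $i$. Any cover of $A$ by sets separated in this way therefore has

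$$\sum_j\Pi(A_j)^\alpha\ge2^{-k-1}\big(\gamma^2q_k^{3k-m}\big)^{1-\alpha}\qquad\text{for every }k.$$

If $q_k\to\infty$, however slowly, the sum is infinite for every $\alpha<1$. Hence uniform integrability cannot be dropped from Theorem 2. Also, (4) is strictly weaker than summability over balls or over convex sets. By Lemma 7, it is strictly weaker than the metric entropy condition too. Taking $q_k=2$ shows that the exponent in Theorem 2 cannot be fixed at $\frac12$.

5.2. *Condition* (7) *cannot be dropped.* Let $r_i$ be the Rademacher functions. For $k\ge2$, spread mass $e^{-k^2}$ evenly over the densities

$$\frac k{k-1}\Big\{1+r_i\Big(\frac{kx-1}{k-1}\Big)\Big\}\mathbb 1(x>1/k),\qquad i\le2^{k^3}.$$

Almost surely, for large $n$, some observation lies below $n^{-1/2}$. This removes every level $k\le\sqrt n$. The other levels have mass at most $2e^{-n}$. Hence $L_n\le e^{-n/2}$ a.s. for large $n$, and $\Pi^n(A)\to0$ exponentially.

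Now take $n=k^3$. With probability at least $e^{-2k^2}$, no observation lies below $1/k$. Given this event, $L_n\ge e^{-k^2}Z$, where $Z=2^{-n}\sum_{i\le2^n}\prod_{l\le n}\{1+r_i(Y_l)\}$ and the $Y_l$ are independent uniforms. Since $\mathrm EZ=1$ and $\mathrm EZ^2\le2$, Hölder's inequality gives $\mathrm E\sqrt Z\ge2^{-1/2}$. So $\mathrm E_0\sqrt{L_n}\ge2^{-1/2}\exp(-\frac52n^{2/3})$, and $S_{1/2}$ fails.

**6. Illustrations.** Throughout this section $A=\{f:V(f,f_0)>\varepsilon\}$, with $\varepsilon>0$ arbitrary. We verify (e) for exponential families, (c) for Pólya trees and (a) for mixtures.

6.1. *Infinite-dimensional exponential families.* On $[0,1]$ let $f\propto e^W$, where $W=\sum_{j\ge1}\xi_j\sigma_j\phi_j$. The $\xi_j$ are independent standard normal variables, and the $\phi_j$ are orthonormal with $|\phi_j|\le B$. The series converges in $L_2$ exactly when $\sum_j\sigma_j^2<\infty$. Walker (2004) takes $\sigma_j\propto j^{-1-q}$ with $q>0$, and van der Vaart and van Zanten (2008) treat processes with bounded paths. We need no boundedness of $W$.

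THEOREM 4. *If $\sum_j\sigma_j^2<\infty$ and $\Pi$ has the Kullback–Leibler property, then $S_{1/2}$ holds and the posterior is exponentially Hellinger consistent.*

PROOF. Fix data $x_1,\ldots,x_n$. For $a\in\ell_2$ let $W_a=\sum_ja_j\sigma_j\phi_j$. The function

$$a\mapsto\sum_iW_a(x_i)-n\log\int e^{W_a}-\tfrac12\|a\|^2$$

is continuous and concave, and tends to $-\infty$ as $\|a\|\to\infty$. It has a maximizer $\hat a$. With $\hat f\propto e^{W_{\hat a}}$, this satisfies

$$\hat a_j=\sigma_j\Big\{\sum_i\phi_j(x_i)-n\int\phi_j\hat f\Big\}.$$

Write $\xi=\hat a+\zeta$ and $Z=\sum_j\zeta_j\sigma_j\phi_j$. The Cameron–Martin formula for this shift contributes the factor $\exp(-\sum_j\hat a_j\zeta_j)$, and $\sum_j\hat a_j\zeta_j=\sum_iZ(x_i)-n\int Z\hat f$. So the posterior density of $\zeta$, relative to the standard Gaussian law $P$, is proportional to $e^{-n\Delta(Z)}$, where

$$\Delta(Z)=\log\int\hat fe^Z-\int\hat fZ=D(\hat f\|f)\ge0.$$

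Given $\eta>0$, split $Z=Z_1+Z_2$ after $k$ terms, where $B^2\sum_{j>k}\sigma_j^2\le\eta/2$. Jensen's inequality gives $\mathrm E_P\Delta(Z_2)\le\eta/4$. Also $\Delta(Z)\le\Delta(Z_2)+2\|Z_1\|_\infty$. Therefore

$$P(\Delta(Z)\le\eta)\ge\tfrac12P(\|Z_1\|_\infty\le\eta/4)=:\pi_\eta>0,$$

and $\pi_\eta$ does not depend on the data. By Pinsker's inequality,

$$\Pi^n\{f:V(f,\hat f)>\sqrt\eta\}\le e^{-n\eta}/\pi_\eta.$$

Apply this to each subsample $J\in\mathscr J(n,\delta)$, with mode $\hat f_J$. By Lemma 1, for small $\delta$ and a.s. for large $n$, the ball $\{V(f,f_0)\le\sqrt\eta\}$ has $\Pi^J$-mass at least $e^{-n\eta/4}$. It must therefore meet $\{V(f,\hat f_J)\le\sqrt\eta\}$. Hence $\Pi^J\{V(f,f_0)>3\sqrt\eta\}\le e^{-n\eta/2}/\pi_\eta$, which is (e). □

6.2. *Pólya trees.* For a dyadic interval $B\subseteq[0,1)$ of level $k\ge0$, that is, of length $2^{-k}$, let $B0$ and $B1$ be its halves and put $a_B=a_{k+1}$. Under the prior, the variables $\theta_B=F(B0)/F(B)$ are independent $\mathrm{be}(a_B,a_B)$. The prior is carried by densities exactly when $\sum_ka_k^{-1}<\infty$.

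Barron, Schervish and Wasserman (1999) proved consistency for $a_k=8^k$, and Walker (2004) for $a_k\propto k^{3+q}$. Corrêa, Stern and Stern (2025) obtain Kullback–Leibler consistency when $\sum_kk/a_k<\infty$. All three work on the Kullback–Leibler support. Conjugacy lets us dispense with this restriction as well.

THEOREM 5. *If $\sum_ka_k^{-1}<\infty$ then, for every density $f_0$ on $[0,1)$, there are $C,c>0$ with $\mathrm E_0\Pi^n(A)\le Ce^{-cn}$. Thus the posterior is exponentially Hellinger consistent at every density, and $S_{1/2}$ holds.*

PROOF. Put $p_B=F_0(B)$ and $t_B=p_{B0}/p_B$, with $t_B=\frac12$ if $p_B=0$. Let $N_B$ count the observations in $B$, and let $B_k(x)$ be the interval of level $k$ containing $x$. Write $h_B$ for the value of $h$ between the Bernoulli laws with means $\theta_B$ and $t_B$.

*Step 1: a bound along a subtree.* Let $\mathscr T$ be a family of dyadic intervals containing the ancestors of its members. Let $O=\{x:B_k(x)\notin\mathscr T\text{ for some }k\}$ and $S=\sum_{B\in\mathscr T}p_Bh_B$. We claim that

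$$h(f,f_0)\le F_0(O)+\sqrt{2S}+9S.\tag{8}$$

We may assume $S<\infty$. Draw $X$ from $f_0$, and write $B_k=B_k(X)$. If $B_k\in\mathscr T$, put

$$u_k=\{F(B_{k+1}\mid B_k)/F_0(B_{k+1}\mid B_k)\}^{1/2}-1,\qquad v_k=h_{B_k};$$

otherwise put $u_k=v_k=0$. Given $B_k$, the variable $u_k$ has mean $-v_k$ and second moment at most $2v_k$. Thus $Y=\sum_k(u_k+v_k)$ and $Q=\sum_ku_k^2$ satisfy $\mathrm EY^2\le2S$ and $\mathrm EQ\le2S$, while $\mathrm E\sum_kv_k=S$. Off $O$,

$$\sqrt{f(X)/f_0(X)}=\prod_k(1+u_k)\ge1-|Y|-\sum_kv_k-4Q.$$

The inequality is trivial if $Q>\frac14$. Otherwise it follows from $\log(1+u)\ge u-u^2$ for $u\ge-\frac12$. Taking expectations proves (8).

*Step 2: choice of the subtree.* Fix $0<\eta\le\frac1{16}$. The martingale $2^kp_{B_k(x)}$ converges to $f_0(x)$ for Lebesgue-almost all $x$. As for any $L_1$-bounded martingale, its squared increments are summable almost everywhere [Austin (1966)]. So there are $M$ and $\ell\ge1$ such that

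$$\Gamma=\Big\{x:\sup_k2^kp_{B_k(x)}\le M,\ \sum_{k\ge\ell}\big(t_{B_k(x)}-\tfrac12\big)^2\le\eta\Big\}$$

has $F_0(\Gamma)\ge1-\eta$.

Put $\lambda=\eta^2/4$. Call an interval $B$ of level $k$ *thin* if $2^k\le\lambda n$ and $N_B<np_B/2$. The union $U$ of the thin intervals has empirical mass at most $F_0(U)/2$, and it is one of at most $2^{\lambda n}$ fixed sets. By Hoeffding's inequality,

$$\mathrm{pr}\{F_0(U)>\eta\}\le2^{\lambda n}e^{-n\eta^2/2}\le e^{-n\eta^2/4}.\tag{9}$$

Let $\mathscr T$ consist of the intervals that meet $\Gamma$, are not thin and have no thin ancestor. Then $O\subseteq\Gamma^c\cup U$. For $B\in\mathscr T$ of level at least $\ell$ we have $t_B\in[\frac14,\frac34]$. Summing along paths shows that the sum of $p_B(t_B-\frac12)^2$ over these $B$ is at most $\eta$.

For $B\in\mathscr T$ of level $k$, put $w_B=p_B/(2a_B+N_B)$. If $2^k\le\lambda n$, then $w_B\le2/n$. Otherwise $w_B\le M/(2\lambda n\inf_ja_j)$. So $w_B\le C_1/n$ for a constant $C_1$, and by dominated convergence

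$$\sum_{B\in\mathscr T}w_B\le\omega_n:=\sum_{k\ge0}\min\Big\{\frac{2^kC_1}n,\frac1{2a_{k+1}}\Big\}\to0.$$

*Step 3: fluctuations.* We now work under the joint law of the data and a posterior draw. Reveal the pairs $(N_{B0},\theta_B)$ one at a time, in order of level. Both $w_B$ and membership of $B$ in $\mathscr T$ are known before the pair for $B$ is revealed. Given the past, $N_{B0}$ is binomial$(N_B,t_B)$, and then $\theta_B$ is $\mathrm{be}(a_B+N_{B0},a_B+N_{B1})$. Write

$$\theta_B-t_B=Z_B+b_B,\qquad b_B=\frac{2a_B(\frac12-t_B)}{2a_B+N_B},$$

so that $Z_B$ is conditionally centered.

The $\mathrm{be}(a,b)$ law is sub-Gaussian with variance proxy $1/\{4(a+b+1)\}$ [Marchal and Arbel (2017)]. With Hoeffding's lemma for the binomial part, $Z_B$ has conditional variance proxy $1/\{2(2a_B+N_B)\}$. For $\kappa=n/(2C_1)$ and $B\in\mathscr T$ we have $\kappa w_B\le\frac12$, and so

$$\mathrm E\{\exp(\kappa p_BZ_B^2)\mid\text{past}\}\le(1-\kappa w_B)^{-1/2}\le e^{\kappa w_B}.$$

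The resulting supermartingale shows that

$$\sum_{B\in\mathscr T}p_BZ_B^2\le\omega_n+\eta^2/\ell\tag{10}$$

except with probability at most $e^{-\kappa\eta^2/\ell}$.

Suppose (10) holds. At levels below $\ell$, use $h_B\le|Z_B|+|b_B|$, $p_B|b_B|\le a_Bw_B$ and the Cauchy–Schwarz inequality. These levels contribute at most $\eta+o(1)$ to $S$. At the other levels, $h_B\le3(\theta_B-t_B)^2\le6Z_B^2+6(t_B-\frac12)^2$. They contribute at most $6\eta^2+6\eta+o(1)$. So $S\le8\eta$ for all $n$ beyond a nonrandom threshold.

By (8)–(10), $h(f,f_0)\le74\eta+4\sqrt\eta$ except with exponentially small probability. Since $\eta$ is arbitrary, this proves the bound on $\mathrm E_0\Pi^n(A)$. Finally, $\mathrm E_0\sqrt{L_n}\le\{\mathrm E_0\Pi^n(A)\,\mathrm E_0I_n\}^{1/2}$, which gives (c). □

6.3. *Mixtures.* Here $\mathscr X=\mathbb R^d$. For a cube $Q$ and $\eta>0$, let $K(f)$ be the least $k\ge1$ such that $\int_Q|f-g|<\eta$ for some linear combination $g$ of the indicators of $k$ parallelepipeds. The separating statistics will be suprema over sets of the kind used by Yatracos (1985).

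THEOREM 6. *Suppose that for each $Q$ and $\eta$ there is $s>0$ with $\int e^{sK\log K}\,d\Pi<\infty$. When $d=1$, it is enough that $\int e^{sK}d\Pi<\infty$. Then $S_{1/2}$ holds at every $f_0$. Hence the Kullback–Leibler property alone gives exponential Hellinger consistency.*

PROOF. Take $\eta=\varepsilon/8$, a cube with $F_0(Q^c)\le\eta$, and an approximation $g_0$ to $f_0$ using $k_0=K(f_0)$ parallelepipeds. Let $A_k=\{f\in A:K(f)=k\}$. For $f\in A_k$ with approximation $g$, the set $E=\{x\in Q:g_0(x)>g(x)\}$ satisfies

$$F_0(E)-F(E)\ge\varepsilon-5\eta=3\eta.$$

Choose such a set $E_i$ for each member of a countable dense subset of $A_k$. With $\hat F_m$ the empirical distribution, put

$$\psi=\sup_i\{F_0(E_i)-\hat F_m(E_i)\}.$$

This statistic has order $m$, and $\mathrm E_f\psi\ge3\eta$ on $A_k$.

Let $N=k+k_0$. A parallelepiped is an intersection of $2d$ half-spaces of $\mathbb R^d$, so parallelepipeds have at most $(m+1)^{2d(d+1)}$ traces on $m$ points. Once $N$ such traces are fixed, the positivity sets of their linear combinations have at most $(m+1)^N$ traces. The Vapnik–Chervonenkis inequality therefore gives $\mathrm E_0\psi\le C_d\{N\log(m+1)/m\}^{1/2}$. If $d=1$, each $E_i$ is a union of at most $2N+1$ intervals. The Vapnik–Chervonenkis dimension is then $O(N)$, and chaining gives $\mathrm E_0\psi\le C(N/m)^{1/2}$. For both bounds see Devroye and Lugosi (2001), Chapters 3 and 4.

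So $A_k$ is $(m_k,\eta)$-separated with $m_k=O(k\log2k)$, or with $m_k=O(k)$ if $d=1$. Markov's inequality for $\Pi(A_k)$ gives (4). □

COROLLARY 2. *Let $\mathscr K$ consist of all invertible affine images of an $L_1$-totally bounded set of densities on $\mathbb R^d$. Let $f=\sum_lw_l\varphi_l$ with $\varphi_l\in\mathscr K$, where $(w_l)$ are the stick-breaking weights of a Dirichlet process with total mass $a$. Whatever the joint law of the kernels and the weights, the posterior is exponentially Hellinger consistent at every $f_0$ for which the Kullback–Leibler property holds.*

PROOF. By total boundedness and affine invariance, there is $r$ such that each kernel is within $\eta/2$ in $L_1$ of a combination of $r$ indicators of parallelepipeds. Let $N$ be the first index with $\sum_{l>N}w_l<\eta/2$. Then $K\le rN$, and $N-1$ is Poisson with mean $a\log(2/\eta)$ when $\eta<2$. So $\int e^{sK\log K}d\Pi<\infty$ for $s<1/r$. □

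This covers Gaussian location and location–scale mixtures in every dimension, with any base measure and any prior on the covariance matrices. It also covers the Bernstein–Dirichlet prior with any distribution on the degree, because standardized log-concave densities on the line form a totally bounded set.

Earlier results, such as those of Ghosal, Ghosh and Ramamoorthi (1999) and Lijoi, Prünster and Walker (2005), restrict the tails of both the base measure and the bandwidth prior. The closest work is Bariletto and Walker (2026), on univariate Gaussian location mixtures with $\int\log(1+|x|)f_0<\infty$. They allow any prior on the bandwidth $\sigma$ when the base measure is conditionally conjugate. They also allow any prior on the mixing distribution when $\Pi(\sigma<c_1n^{-r})$ is exponentially small for some $r<1$.

Corollary 2 contains the Dirichlet case of their first result, though not its extension to general species sampling weights. Theorem 6 improves the second. Every Gaussian location mixture has $\int|f'|\le1/\sigma$, so approximation by histograms gives $K=O(1+1/\sigma)$. Hence $\int e^{s/\sigma}d\Pi<\infty$ for some $s>0$ is enough. This is the endpoint $r=1$, with no moment condition on $f_0$.

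**7. Discussion.** Once the order of the separating statistic is charged for, square-root summability is an exact description of robust exponential consistency. For uniformly integrable models the charge can be absorbed into the exponent, and convex sets suffice.

We have not characterized consistency at a subexponential rate for a single fixed prior. It depends on the balance between $L_n$ and $I_n$: Choi and Ramamoorthi (2008) observe that adding an atom at $f_0$ restores consistency whatever the prior does on $A$. Section 5.2 shows that even exponential consistency can occur without (4), through rare observations at which the densities vanish. By Theorem 1(d), neither effect survives a small change in the densities of $A$ together with a change in the prior elsewhere.

It remains to be seen whether there are similar converses for rates of convergence. The covering numbers in Lemma 6 and Theorem 3 would have to be controlled much more closely as $\gamma\to0$.
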